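# EXACT NECKLACE CRITICALITY FOR ANY NUMBER OF 1D FERMIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the necklace fixed points of one-dimensional fermions (or non-intersecting directed lines) rigorously, for any particle number $p$. At the unbinding transition driven by an $m$-body force, the continuum limit is a gas of impenetrable particles of masses $1$ and $m$ whose order is conserved. Near the transition, the free energy of $p$ lines is exactly $\lfloor p/m\rfloor$ times that of $m$ lines. The reunion exponents include $x_{nm}=(n^2-1)/2$ and the transcendental value $x_{m+2}=1+\pi/\arccos\frac1{m+1}$. No coordinate Bethe ansatz solves the theory for $p\ge m+2$. These fixed points belong to a larger family, with one member for every sum-free set of cluster sizes containing $1$.

---

Steps on a crystal surface, domain walls and stretched polymers in a plane cannot cross. Their transfer matrix therefore describes fermions on a line, and their unbinding is the disappearance of a fermionic bound state. Transitions driven by pair contact forces can be treated for any number of lines by the Bethe ansatz [1]. An attraction that requires $m\ge3$ lines to meet produces instead the necklace transition of Fisher [2].

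Lässig [3] identified these transitions with a series of renormalization group fixed points. He argued from a one-loop flow that the longitudinal correlation length $\xi_\parallel$ diverges with exponent $1$, and stated that this holds for any number of lines. He left the correlation functions to later work, and asked whether the fixed points have an exact solution analogous to the Bethe ansatz.

For $p=m$ lines the problem is that of one particle in a cone [2,4]. For $p>m$, every group of $m$ neighbors is itself at threshold. The closest rigorous work known to us is that of Barth, Bitter and Vugalter [5]. For pair forces, they show that threshold states are normalizable if no subsystem is at threshold. They also show that the discrete spectrum is finite if only the subsystems of $p-1$ particles are at threshold. Nishida, Son and Tan [6] have argued, for a three-dimensional Fermi mixture, that a trimer on the verge of normalizability acts as an independent point particle.

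In this letter we prove such a description for impenetrable lines and obtain the full continuum theory. Any number of clusters, of several sizes, may be at threshold at once. The method is an induction on $p$: the continuum limits for fewer lines imply a Hardy inequality for $p$ lines, and this inequality controls the continuum limit for $p$ lines. We confirm the exponent of ref. [3], but find that the bound phase near the transition consists of separate $m$-clusters. We also give a microscopic model that lies at the necklace point for all $p$ simultaneously.

Consider lines at $r_1<\dots<r_p$. After removal of the center of mass, the configurations fill a cone $C_p$ in the hyperplane $E_p=\{\sum r_i=0\}$. The Hamiltonian is

$$h_p=-\tfrac12\Delta+V_p \tag{1}$$

with Dirichlet conditions on $C_p$, and $h_1=0$. The potentials are bounded and translation invariant, with $V_1=0$. They are short-ranged in the sense that

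$$V_p(r)-V_k(r_1,\dots,r_k)-V_{p-k}(r_{k+1},\dots,r_p)=o\big((r_{k+1}-r_k)^{-2}\big) \tag{2}$$

as the $k$-th gap grows, uniformly in the other gaps. We write $h[u]$ for quadratic forms, take functions to be real, and denote by $B_\rho$ the ball $|r|<\rho$.

An operator $h_k\ge0$ is *subcritical* if $h_k\ge w$ for some function $w\ge0$ that is not almost everywhere zero. Otherwise it is *critical*. Let $S$ be the set of critical sizes $k\le p$, which includes $k=1$. We assume:

**(H)** $h_k\ge0$ for all $k\le p$, and $S$ is *sum-free*: $i+j\notin S$ for all $i,j\in S$, including $i=j$.

The necklace transition is the case $S=\{1,m\}$ with $m\ge3$.

To leave the critical point, we set $h_k(g)=h_k+gW_k$, where the $W_k$ obey the same conditions as the $V_k$. The free energy per unit length is $e_k(g)=\inf\operatorname{spec}h_k(g)$. Placing two groups of lines far apart shows that

$$e_p(g)\le\sigma(g):=\min_{0<k<p}\,[e_k(g)+e_{p-k}(g)]. \tag{3}$$

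In particular, $e_k(0)=0$ and $e_k(g)=O(g)$.

The continuum theory lives on faces of $C_p$. Let $c=(k_1,\dots,k_n)$ run over the sequences of elements of $S$ with sum $p$. Group the lines into consecutive blocks of these sizes, with centers $R_j$ and internal coordinates $\xi_j\in E_{k_j}$. The face $F_c$ is the cone $R_1<\dots<R_n$ on which all $\xi_j$ vanish. Its induced metric is $\sum k_j\,dR_j^2$, so its Dirichlet Laplacian $\Delta_c$ describes impenetrable particles of masses $k_j$. For $n=1$ the face is a point and $\Delta_c=0$.

We shall show that each $h_k$ with $k\in S$ has a normalized zero mode $\phi_k>0$. For $f=(f_c)\in\bigoplus_cL^2(F_c)$, define

$$(J_\varepsilon f)(r)=\sum_cf_c(R)\prod_j\varepsilon^{-(k_j-1)/2}\phi_{k_j}(\xi_j/\varepsilon), \tag{4}$$

with all functions extended by zero. We write $\psi_\varepsilon\Rightarrow f$ if $\|\psi_\varepsilon-J_\varepsilon f\|\to0$ as $\varepsilon\to0$. On the length scale $1/\varepsilon$, at coupling $g=\lambda\varepsilon^2$, the Hamiltonian and its proposed limit are

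$$H_\varepsilon=-\tfrac12\Delta+\varepsilon^{-2}V_p(r/\varepsilon)+\lambda W_p(r/\varepsilon),\qquad K=\bigoplus_c\big(-\tfrac12\Delta_c+\lambda\mu_c\big), \tag{5}$$

where $\mu_c=\sum_j\mu_{k_j}$ and $\mu_k=\langle\phi_k,W_k\phi_k\rangle$.

Let $P_c$ be the positive homogeneous harmonic function on $F_c$ that vanishes on its walls, and let $l_c$ be its degree. Then $x_c=l_c+(n-1)/2$ is the ground state energy of $\frac12(-\Delta_c+r^2)$. For $n=1$ we have $x_c=0$.

Under (H), the following statements hold.

**(A)** *The zero modes $\phi_k$ exist. If $\psi_\varepsilon\Rightarrow f$, then $e^{-tH_\varepsilon}\psi_\varepsilon\Rightarrow e^{-tK}f$ for all $t>0$. Each eigenvalue of $H_\varepsilon+r^2/2$, counted with multiplicity, converges to the corresponding eigenvalue of $K+r^2/2$.*

**(B)** *There is a $g_0>0$, depending on $p$, such that $e_p(g)=\min_c\sum_je_{k_j}(g)$ for $|g|<g_0$. If $p\notin S$, this energy is not an eigenvalue.*

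**(C)** *For any nonzero bounded $u_0\ge0$ of bounded support, the reunion partition function obeys*

$$Z_p(t)=\langle u_0,e^{-th_p}u_0\rangle=t^{-x_p+o(1)}\quad(t\to\infty),\qquad x_p=\min_cx_c. \tag{6}$$

The proofs use three elementary facts. The first is the localization formula [7]: for Lipschitz functions with $\sum\chi_j^2=1$,

$$\sum_jh[\chi_ju]=h[u]+\tfrac12\int\sum_j|\nabla\chi_j|^2u^2. \tag{7}$$

Second, $\psi_\varepsilon\Rightarrow f$ implies convergence of norms and scalar products. It also implies $\chi\psi_\varepsilon\Rightarrow\chi f$ for bounded continuous $\chi$, and $\int W_p(r/\varepsilon)\psi_\varepsilon^2\to\sum\mu_c\|f_c\|^2$. To see this, approximate the $f_c$ and $\phi_k$ by functions of compact support in the open cones. For small $\varepsilon$, the terms of (4) then have disjoint supports in $C_p$, which shrink onto those of the $f_c$.

Third, the distances from $R_{j+1}$ to the center of mass of the first $j$ blocks are orthogonal coordinates, and they are positive on $F_c$. Thus $F_c$ lies in an orthant. This inclusion and separation of variables in polar coordinates give, for $n\ge2$,

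$$x_c\ge\tfrac32(n-1),\qquad \tfrac12\int_{F_c}|\nabla f_c|^2\ge\tfrac12(x_c-1)^2\int_{F_c}\frac{f_c^2}{r^2}. \tag{8}$$

Now let $q[f]=\frac12\sum_c\|\nabla f_c\|^2$ on $\bigoplus_cH_0^1(F_c)$, and $q=\infty$ elsewhere. Along any sequence $(\varepsilon,g)\to(0,0)$, put

$$Q_\varepsilon[\psi]=\int\tfrac12|\nabla\psi|^2+\varepsilon^{-2}\big[(V_p+gW_p)(r/\varepsilon)-e_p(g)\big]\psi^2\ \ge0. \tag{9}$$

No relation between $\varepsilon$ and $g$ is imposed. The central claim is a compactness property of the type studied in ref. [8]:

$(P_p)$ *If the $\psi_\varepsilon\in H^1_0(C_p)$ are supported in a fixed ball and $\|\psi_\varepsilon\|^2+Q_\varepsilon[\psi_\varepsilon]$ is bounded, then a subsequence satisfies $\psi_\varepsilon\Rightarrow f$ with $q[f]\le\liminf Q_\varepsilon[\psi_\varepsilon]$.*

We prove this for every $W$, together with the existence of the zero modes, by induction. The case $p=1$ is trivial. Steps (i)–(iii) use (H) only for fewer than $p$ lines.

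*(i) Two independent groups.* On $C_k\times C_{p-k}\times\mathbb R$, consider the sum $Q^\times_\varepsilon$ of the forms (9) for $k$ and $p-k$ lines and the kinetic energy of their relative motion. It has the analogous compactness property, with limits on the cones $F_{c'}\times F_{c''}\times\mathbb R$.

Indeed, confine each factor to a large ball by Dirichlet conditions, and call its eigenvalues and eigenfunctions $\lambda_{i,\varepsilon}$ and $u_{i,\varepsilon}$. Along a diagonal subsequence, $\lambda_{i,\varepsilon}\to\lambda_i\in[0,\infty]$, and $u_{i,\varepsilon}\Rightarrow u_i$ whenever $\lambda_i<\infty$. The $u_i$ are orthonormal. The induction hypothesis gives $q[\sum a_iu_i]\le\sum\lambda_ia_i^2$ for finite sums, so $\lambda_i\to\infty$ by Rellich's theorem.

Expand $\psi_\varepsilon$ in products of these eigenfunctions. The energy bound makes the tails of the expansion uniformly small and removes the terms with an infinite $\lambda_i$. The remaining coefficients converge along a subsequence. Since (4) factorizes, $\psi_\varepsilon\Rightarrow f$. The bound on $q[f]$ follows from the bound for finite sums, Fatou's lemma and the lower semicontinuity of $q$.

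*(ii) Away from the origin.* Let $Q'_\varepsilon\le Q_\varepsilon$ be the form (9) with $\sigma(g)$ in place of $e_p(g)$. Suppose that the $\psi_\varepsilon$ have bounded norm, that they are supported in a fixed shell $\delta\le|r|\le1/\delta$, and that $Q'_\varepsilon[\psi_\varepsilon]$ is bounded above.

On the shell, the largest gap is bounded below. Hence there is a partition $\sum\chi_k^2=1$ of the shell such that the $k$-th gap is bounded below on the support of $\chi_k$. By (2) and the definition of $\sigma$,

$$Q'_\varepsilon[\chi_k\psi_\varepsilon]\ge Q^\times_\varepsilon[\chi_k\psi_\varepsilon]-o(1).$$

By (7), each of these energies is bounded, so step (i) applies to each $\chi_k\psi_\varepsilon$. Its limit is supported where the $k$-th gap is bounded below, and hence lies in $\bigoplus_c H_0^1(F_c)$. Thus $\psi_\varepsilon=\sum\chi_k(\chi_k\psi_\varepsilon)\Rightarrow f$ along a subsequence. Using (7) for both $Q'_\varepsilon$ and $q$, we get $q[f]\le\liminf Q'_\varepsilon[\psi_\varepsilon]$.

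*(iii) A Hardy inequality at large distances.* Let $\gamma=1/10$. If $p$ is not a sum of two elements of $S$, we may take $\gamma=3/2$ instead. We claim that there is a $\rho_0$ such that, for all small $g$,

$$\big(h_p(g)-\sigma(g)\big)[u]\ge\gamma\int\frac{u^2}{r^2}\qquad\text{if }u=0\text{ on }B_{\rho_0}. \tag{10}$$

The Hardy constants in (8) are at least $1/8$, and at least $2$ in the second case. Choose $\gamma'>\gamma$ below this value and fix $\Lambda>1$. Then (10) holds with $\gamma'$ for functions supported in $\rho\le|r|\le\Lambda\rho$, once $\rho$ is large and $g$ is small. Otherwise, step (ii) with $\varepsilon=1/\rho$ would turn normalized counterexamples into a normalized $f$ violating (8).

A partition of unity in $\ln|r|$ joins these shells at a cost $O((\ln\Lambda)^{-2})/r^2$ in (7). Taking $\Lambda$ large proves (10).

*(iv) The case $p\notin S$.* From (7), (10) and the boundedness of $V_p$,

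$$h_p\ge\frac{\gamma}{1+r^2}-C\,\mathbf 1_{B_{2\rho_0}}. \tag{11}$$

Subcriticality implies $h_p\ge\delta\mathbf 1_{B_{2\rho_0}}$ for some $\delta>0$. If not, there would be functions $u_j\ge0$ of unit norm on this ball with $h_p[u_j]\to0$. By (11) and (7), they are bounded in $H^1$ on bounded sets. A local limit $u$ is nonzero, and it solves $h_pu=0$ by the Schwarz inequality for the nonnegative form $h_p$. Harnack's inequality gives $u>0$. But $h_p\ge w$ forces $\int wu^2=0$, a contradiction.

A convex combination of the two bounds gives $h_p\ge3b/(1+r^2)$ with $0<3b\le\gamma$. Choose $\chi_1^2+\chi_2^2=1$ such that $\chi_1$ has bounded support, $\chi_2=0$ on $B_{\rho_0}$, and $\frac12\sum|\nabla\chi_j|^2\le b/(1+r^2)$. This is possible because $\int^\infty d\rho/\rho$ diverges. On the support of $\chi_1$, the perturbation $gW_p-\sigma(g)$ is smaller in modulus than $b/(1+r^2)$ for small $g$. To $\chi_2u$ we apply (10). Hence

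$$h_p(g)-\sigma(g)\ge\frac b{1+r^2}. \tag{12}$$

Thus $e_p(g)=\sigma(g)$, and this energy is not an eigenvalue. Statement (B) follows by induction, since for $p\in S$ it is immediate from (3).

*(v) The case $p\in S$.* Since $S$ is sum-free, (10) holds with $\gamma=3/2$. Put $\tilde h=h_p(g)-e_p(g)\ge0$. For $0\le\theta\le1$, formula (7) with the pair $\theta/\sqrt2$ and $\sqrt{1-\theta^2/2}$ gives

$$\tilde h[\theta u]\le2\tilde h[u]+\int|\nabla\theta|^2u^2.$$

Let $A\ge\rho_0$ and $\rho\ge2A$. Take $\theta=0$ on $B_A$, $\theta=2(|r|-A)/\rho$ for $A\le|r|\le2A$, and $\theta=\min(|r|/\rho,1)$ beyond. Bounding the left side from below by (3) and (10), we obtain

$$\int_{|r|>2A}\frac{u^2}{\max(|r|,\rho)^2}\le4\tilde h[u]+\frac8{\rho^2}\int_{A<|r|<2A}u^2. \tag{13}$$

Suppose $u_g$ is a normalized ground state of $h_p(g)$. Multiplying (13) by $\rho^2$ and letting $\rho\to\infty$ shows that $u_g$ has weight at least $1/9$ in $B_{2A}$. As $g\to0$, we have $h_p[u_g]\to0$. Every weak limit of the $u_g$ is therefore a nonzero, square integrable zero mode.

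Such ground states exist for the choice $W_p=-\mathbf 1_{B_1}$, $W_k=0$ for $k<p$, and $g>0$. Criticality then gives $e_p(g)<0$, while the essential spectrum is unchanged. Hence $\phi_p$ exists. As a ground state, it is unique and positive.

*(vi) The origin.* Let $\psi_\varepsilon$ be as in $(P_p)$, and set $u_\varepsilon(r)=\varepsilon^{(p-1)/2}\psi_\varepsilon(\varepsilon r)$. Then $h_p[u_\varepsilon]\to0$. A subsequence converges weakly in $H^1$, and in $L^2$ on bounded sets, to a zero mode $\alpha\phi_p$. The limit is zero if $p\notin S$. Either (12), or (13) with $\rho=\delta/\varepsilon$, gives

$$\limsup_{A\to\infty}\,\limsup_{\varepsilon\to0}\int_{|r|>2A\varepsilon}\frac{\psi_\varepsilon^2}{\max(|r|,\delta)^2}\le C, \tag{14}$$

with $C$ independent of $\delta$.

Let $\chi_\delta$ be the outer member of a partition of unity at scale $\delta$, vanishing on $B_\delta$ and equal to $1$ outside $B_{2\delta}$. Since $Q_\varepsilon\ge0$,

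$$Q_\varepsilon[\chi_\delta\psi_\varepsilon]\le Q_\varepsilon[\psi_\varepsilon]+C\delta^{-2}\int_{\delta<|r|<2\delta}\psi_\varepsilon^2. \tag{15}$$

Step (ii) and a diagonal argument give one $f$, defined on the faces with $n\ge2$, such that $\chi_\delta\psi_\varepsilon\Rightarrow\chi_\delta f$ for all $\delta=2^{-j}$. By (14), $\int f^2/r^2<\infty$. The last term of (15) therefore vanishes when first $\varepsilon\to0$ and then $\delta\to0$. Hence $q[f]\le\liminf Q_\varepsilon[\psi_\varepsilon]$.

Again by (14), the remainder $(1-\chi_\delta)\psi_\varepsilon$ differs from the rescaled $\alpha\phi_p$ by at most $C\delta+o(1)$ in norm. For $p\in S$ we assign to $f$ the value $\alpha$ on the face $c=(p)$. In both cases $\psi_\varepsilon\Rightarrow f$, which completes the induction.

*Proof of (A).* Take $g=0$ in (9). The $\lambda$-term of (5) converges separately, as noted above. For $f_c\in C_0^\infty(F_c)$, multiply each factor $\phi_k(\xi/\varepsilon)$ in (4) by a fixed cutoff $\zeta(\xi)$ of small support, equal to $1$ near zero. This gives admissible states $\psi_\varepsilon\Rightarrow f$. Each block has internal energy $\frac12\int|(\nabla\zeta)(\varepsilon\xi)|^2\phi_k(\xi)^2\to0$, and the interaction between blocks tends to zero by (2). Thus $Q_\varepsilon[\psi_\varepsilon]\to q[f]$ on a core of $q$.

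The matching lower bound is $(P_p)$. It extends to sequences with uniformly small $L^2$ tails, since a cutoff at radius $\rho$ costs $O(\rho^{-2})$. The potential $r^2/2$ enforces such tails, so the min-max principle gives convergence of the eigenvalues.

For large $z$, the function $v_\varepsilon=(H_\varepsilon+z)^{-1}\psi_\varepsilon$ minimizes $(H_\varepsilon+z)[v]-2\langle\psi_\varepsilon,v\rangle$. Its tails are uniformly small, as one sees by testing its equation with $\theta^2v_\varepsilon$ for a slowly varying exterior cutoff $\theta$. The upper and lower bounds show that every limit point minimizes the limiting functional. Hence $v_\varepsilon\Rightarrow(K+z)^{-1}f$. Uniform approximation of the exponential by polynomials in the resolvent completes the proof.

*Proof of (C).* Set $\lambda=0$ and $u(t)=e^{-th_p}u_0$, so that $Z_p(2t)=\|u(t)\|^2$. For the upper bound we use a self-similar weight [9]. With $\tau=t+1$ and $y=e^{r^2/4\tau}u$,

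$$\frac d{dt}\|y\|^2=-2\Big(h_p+\frac{r^2}{8\tau^2}\Big)[y]\le-\frac{x_p+o(1)}\tau\,\|y\|^2. \tag{16}$$

The Gaussian bound on the heat kernel justifies the identity, and the inequality is (A) with $\varepsilon^2=1/(2\tau)$. Hence $\|u(t)\|^2\le t^{-x_p+o(1)}$.

For $p\in S$, the lower bound is $Z_p\ge\langle u_0,\phi_p\rangle^2>0$. Otherwise, choose $c$ with $x_c=x_p$, and a continuous normalized $f\ge0$ of compact support in $F_c$. Let $\mathcal G_\varepsilon$ be the set of $v\ge0$ in $L^2(C_p)$ with $\|v-J_\varepsilon f\|\le1/2$. Let $D_s$ be the unitary dilation $v(r)\mapsto{\rm const}\cdot v(\sqrt s\,r)$. It maps $H_\varepsilon$ to $s^{-1}H_{\varepsilon/\sqrt s}$ and $J_\varepsilon$ to $J_{\varepsilon/\sqrt s}$.

The Dirichlet heat kernel of the cone $F_c$ satisfies $G_1(R,R')\sim{\rm const}\cdot P_c(R)P_c(R')e^{-R'^2/2}$ as $R\to0$, uniformly for $R/|R|$ and $R'$ in compact subsets [10]. By scaling, $G_s(R,\sqrt sR')\ge{\rm const}\cdot s^{-(l_c+n-1)/2}$ for $R,R'\in\operatorname{supp}f$ and $s\ge1$. Thus there is a $\beta>0$, independent of $s$, such that

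$$D_se^{-sK}v\ge\beta s^{-x_p/2}f\qquad\text{if }v\ge0\text{ and }\langle v,f\rangle\ge\tfrac12. \tag{17}$$

Fix $s>1$. We claim that for small $\varepsilon$, every $v\in\mathcal G_\varepsilon$ satisfies

$$D_se^{-sH_\varepsilon}v\ge\beta s^{-x_p/2}v'\quad\text{for some }v'\in\mathcal G_{\varepsilon/\sqrt s}. \tag{18}$$

Suppose $v_\varepsilon$ were a sequence of counterexamples. A weak limit $v$ of $J_\varepsilon^*v_\varepsilon$ obeys the conditions in (17). Let $\chi$ be a cutoff of compact support, equal to $1$ on $\sqrt s\operatorname{supp}f$. By $(P_p)$, the functions $\chi e^{-sH_\varepsilon}v_\varepsilon$ converge along a subsequence. By (A) and self-adjointness, the limit is $\chi e^{-sK}v$. Since $J_\varepsilon$ preserves order, (17) shows that

$$v'=\min\big(\beta^{-1}s^{x_p/2}D_se^{-sH_\varepsilon}v_\varepsilon,\ J_{\varepsilon/\sqrt s}f\big)$$

is within $o(1)$ of $J_{\varepsilon/\sqrt s}f$. This is a contradiction.

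Since $u(1)>0$, a large multiple of it dominates an element of $\mathcal G_\varepsilon$. Iterating (18) gives $\|u(t_N)\|\ge{\rm const}\cdot(\beta s^{-x_p/2})^N$ at times $t_N\asymp s^N$. The norm decreases with $t$, so

$$\liminf_{t\to\infty}\frac{\ln\|u(t)\|}{\ln t}\ge-\frac{x_p}2+\frac{\ln\beta}{\ln s}.$$

Letting $s\to\infty$ proves (C). We now turn to the individual fixed points.

**Free Fermions** ($S=\{1\}$). There is a single face, and $P_c$ is the Vandermonde determinant. We recover $x_p=(p^2-1)/2$ [2,3], for subcritical forces of any strength.

**Necklace Theory** ($S=\{1,m\}$). Close to the transition,

$$e_p(g)=\lfloor p/m\rfloor\,e_m(g),\qquad e_m(g)=\min(0,g\mu_m)+o(g). \tag{19}$$

The first identity is (B). In the second, the upper bound follows from (3) and the trial state $\phi_m$. If $e_m(g)<0$, it is an eigenvalue by (10) and Persson's theorem [7]. Its eigenfunction obeys $e_m(g)\langle\phi_m,u_g\rangle=g\langle\phi_m,W_mu_g\rangle$, and step (v) gives $e_m(g)/g\to\mu_m$.

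On the bound side $g\mu_m<0$, the correlation length of a cluster is therefore $\xi_\parallel=1/|e_m|\simeq|g\mu_m|^{-1}$. Eq. (19) explains why the exponent does not depend on $p$: each $m$-cluster binds separately, and no larger bundle lowers the free energy.

*Reunion exponents.* For $p<m$ these are the free ones, while $x_m=0$ and $x_{m+1}=3/2$. For three consecutive blocks, the two walls meet at an angle $\vartheta$ with [4]

$$\cos^2\vartheta=\frac{k_1k_3}{(k_1+k_2)(k_2+k_3)}. \tag{20}$$

For the orders $(1,m,1)$, $(m,m,1)$, $(1,1,m)$ and $(m,1,m)$, the values are respectively

$$\frac1{(m+1)^2},\qquad\frac1{2m+2},\qquad\frac m{2m+2},\qquad\frac{m^2}{(m+1)^2}. \tag{21}$$

A face with $n=3$ is a wedge and has $x_c=1+\pi/\vartheta$. This is less than $4$ for the first two orders and greater than $4$ for the last two. Faces with $n\ge4$ have $x_c\ge9/2$ by (8). Hence

$$x_{m+2}=1+\frac\pi{\arccos\frac1{m+1}},\qquad x_{2m+1}=1+\frac\pi{\arccos\frac1{\sqrt{2m+2}}}. \tag{22}$$

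By Niven's theorem [11], $\vartheta/\pi$ and $\cos^2\vartheta$ can both be rational only if $4\cos^2\vartheta$ is an integer. This fails for all entries of (21). The Gelfond–Schneider theorem [11] then shows that the exponents (22) are transcendental.

For general $p$ we borrow the product wave function of the multispecies Calogero model [12],

$$\Psi=\prod_{i<j}(R_j-R_i)^{a_{ij}},\qquad a_{ij}=k_ik_j/m^2\le1.$$

The three-body terms in $\Delta_c\Psi$ cancel, because $a_{ij}a_{il}/k_i$ is symmetric in $i,j,l$. What remains is

$$\frac{\Delta_c\Psi}\Psi=\sum_{i<j}\Big(\frac1{k_i}+\frac1{k_j}\Big)\frac{a_{ij}(a_{ij}-1)}{(R_i-R_j)^2}\le0.$$

Thus $\Psi e^{-r^2/2}$ is a positive supersolution of the oscillator at energy $\sum_{i<j} a_{ij}+(n-1)/2$, which is therefore a lower bound on $x_c$:

$$x_c\ge\frac12\Big(\frac{p^2}{m^2}-1\Big)+\frac12\sum_j\Big(1-\frac{k_j^2}{m^2}\Big). \tag{23}$$

Equality holds for $c=(m,\dots,m)$. Consequently

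$$x_{nm}=\frac{n^2-1}2,\qquad x_p=\frac{p^2}{2m^2}+O(p). \tag{24}$$

For the upper bound in the second formula, restore the center of mass and take the oscillator ground state of $n=\lfloor p/m\rfloor$ equal masses. Cut it off smoothly at $R_n\approx C\sqrt n$. This retains at least half its weight, by the standard bound on the largest eigenvalue of a Gaussian Hermitian matrix. Placing the remaining lines in unit intervals beyond the cutoff costs $O(n)$.

For $m=3$ we obtain:

| $p$ | 2 | 3 | 4 | 5 | 6 | 7 | 9 |
|---|---|---|---|---|---|---|---|
| $x_p$ | $3/2$ | $0$ | $3/2$ | $3.383\ldots$ | $3/2$ | $3.597\ldots$ | $4$ |

*Absence of a Bethe ansatz.* Faces with equal masses, or with $n\le2$, are solved by reflection. Every other face contains one of the angles (21), and such faces occur exactly when $p\ge m+2$.

Suppose a finite sum $\sum_\kappa A(\kappa)e^{i\kappa\cdot R}$, with complex $\kappa$ and fixed $\kappa\cdot\kappa$, vanishes on the two walls forming such an angle. Then $A(s\kappa)=-A(\kappa)$ for the reflection $s$ in either wall. The product of the two reflections is a rotation by an irrational multiple of $\pi$. A finite set of momenta can be invariant under it only if they have no component in the plane of rotation. In that case $s\kappa=\kappa$, and so $A(\kappa)=0$. These sectors have no Bethe wave function at all. For the coordinate Bethe ansatz, this settles the question of ref. [3].

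*A model for all $p$.* It remains to show that (H) can be met. Let $U$ be any bounded potential on $C_m$, supported in $B_1$, for which $h_m=-\frac12\Delta+U$ is critical. By step (iv), any attractive well tuned to its binding threshold will do. Let $R_i$ and $\xi_i$ now denote the center and internal coordinates of lines $i,\dots,i+m-1$, and set

$$V_p=\sum_iU(\xi_i)+M\sum_i\mathbf 1(r_{i+m}-r_i\le D+1),\qquad M\ge2\|U\|_\infty. \tag{25}$$

We show that for one sufficiently large $D$, (H) holds with $S=\{1,m\}$ for every $p\ge m$. Sizes $1<p<m$ are free, hence subcritical by (8).

We first need a bound for one cluster in a ball with a free outer boundary. For large $\rho$, and $u$ vanishing on the walls of $C_m$,

$$\int_{C_m\cap B_\rho}\big(\tfrac12|\nabla u|^2+Uu^2\big)\ge-C\rho^{-6}\int_{B_1}u^2. \tag{26}$$

Outside $B_1$, the harmonic functions in a given angular mode are $|\xi|^l$ and $|\xi|^{-l'}$, with $l'=l+m-3$ and $l+l'\ge m^2-3\ge6$. For unit data on $|\xi|=1$, the least Dirichlet integral over the exterior is $l'$. Over the shell $1<|\xi|<\rho$ it is $l'-(l+l')\eta/(1+\eta)$, where $\eta=(l'/l)\rho^{-l-l'}$. The difference is $O(\rho^{-6})$, uniformly in the mode.

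Let $\tilde u$ equal $u$ in $B_1$ and be harmonic and decaying outside. The left side of (26) is then at least $h_m[\tilde u]-C\rho^{-6}\int_{|\xi|=1}u^2$. The trace inequality bounds the surface integral by $C(h_m[\tilde u]+\int_{B_1}u^2)$. Since $h_m\ge0$, (26) follows.

Now let $p>m$, restore the center of mass, and take $D\ge8$. Let $d_i$ be the distance from $R_i$ to the nearest line outside group $i$. Define the regions

$$N_i=\{|\xi_i|\le1\},\qquad I_i=\{d_i\ge D,\ |\xi_i|<d_i/4\}.$$

On $I_i$, the gaps bordering the group exceed $2$ and exceed all its inner gaps. If two distinct groups overlap, each has a bordering gap that is an inner gap of the other. For such groups, $I_i$ is therefore disjoint from both $I_j$ and $N_j$. Each line belongs to at most $m$ groups, so pointwise

$$|\nabla\psi|^2\ge\sum_i\Big[\mathbf 1_{I_i}|\nabla_{\xi_i}\psi|^2+m^{-2}\mathbf 1_{N_i}(\partial_{R_i}\psi)^2\Big]. \tag{27}$$

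On $N_i\setminus I_i$ we have $d_i<D$, so a repulsive term of (25) containing group $i$ is active. Each such term contains two groups. Hence $V_p\ge\sum_i\mathbf 1_{I_i}U(\xi_i)$.

To this potential and the first term of (27) we apply (26), with $\rho=d_i/4$, at fixed $R_i$ and fixed outer lines. To the second term we apply the one-dimensional Hardy inequality in $R_i$, whose distance to a Dirichlet endpoint is at most $d_i$. The result is

$$h_p\ge\sum_i\mathbf 1_{N_i}\Big(\frac1{8m^2d_i^2}-\frac{C\,\mathbf 1(d_i\ge D)}{d_i^6}\Big)\ge\sum_i\frac{\mathbf 1_{N_i}}{16m^2d_i^2} \tag{28}$$

for large $D$. The constant $C$ depends only on $U$ and $m$. Thus $h_p$ is subcritical for all $p>m$.

**Multicritical Theories** (general $S$). Every sum-free set containing $1$ is realized by forces of finite range, with the range allowed to grow with the number of bodies. Suppose the potentials for fewer than $p$ lines have been chosen. Define $V_p$ by cutting the configuration at all gaps larger than their range and adding the potentials of the pieces. Set $V_p=0$ where there is no such gap.

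Inequality (11) does not require $h_p\ge0$. It shows that $h_p+t\mathbf 1_{B_{2\rho_0}}$ is subcritical for large $t$. If $p\notin S$, we keep such a $t$. If $p\in S$, we lower $t$ to the least value at which the operator is nonnegative. It is critical there, since (12) would otherwise permit a further decrease.

Different sets give different sectors in (5). The series of ref. [3] is thus the two-element part of a family that also contains, for example, $\{1,4,6\}$ and the set of all odd numbers.

Two questions lie outside these results. We have not shown that $g_0$ in (B) is uniform in $p$, so they concern finitely many lines rather than a finite density. Also, if $S$ is not sum-free, two clusters can be in resonance and the estimate (13) is no longer available. The simplest instance, $2\in S$, corresponds to the Bose fixed point. The theories in which a larger cluster resonates with a line or with another cluster remain to be classified.
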